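\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\pp}{pp}
\newcommand{\Nt}{\mathrm{Nt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\lm}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}

\title{Noetherian type in squares, dense subspaces and box products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer the questions of Kojman, Milovich and Spadaro on the Noetherian type $\Nt$ of squares, compact products and dense subspaces. Two of these questions go back to Balogh, Bennett, Burke, Gruenhage, Lutzer and Mashburn.

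Section 2 contains the following ZFC results, in which $\lm$ is any infinite cardinal.
\begin{enumerate}
\item If $X$ is compact, or just regular and locally Lindel\"of, then $\Nt(X^n)=\Nt(X)$ for all finite $n\ge1$, and no dense subspace of $X$ has larger Noetherian type.
\item There is a Tychonoff space $X$ with $\Nt(X)=\lm^+$ and $\Nt(X^2)=\om$. It is dense in a Tychonoff space of Noetherian type $\om$.
\item There are compact spaces $X_0,X_1$ with $\Nt(X_0)=\Nt(X_1)=\lm^+$ and $\Nt(X_0\times X_1)=\om$.
\end{enumerate}

In Section 3 the bound $\Nt((2^\lm)_\delta)\le\aleph_4$ is extended from $\lm=\aleph_\om$ to every $\lm$ below the first fixed point of the aleph function. We do not lower the constant $\aleph_4$.
\end{abstract}

\maketitle

\section{Introduction}

All spaces are Hausdorff, and $w(X)$ is the weight of $X$.

\begin{definition}
Let $\tau$ be an infinite cardinal. A family of open subsets of $X$ is \emph{$\tau^\op$-like} if each nonempty open set is contained in fewer than $\tau$ of its members. The \emph{Noetherian type} $\Nt(X)$ is the least infinite $\tau$ for which $X$ has a $\tau^\op$-like base.
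\end{definition}

For a base it is enough to test the members of the base itself, so this is the invariant of Peregudov \cite{Per}. Spaces with $\Nt(X)=\om$ are the \emph{OIF spaces} of \cite{OIF}.

\subsection{Earlier work and the main results}

Taking products of basic sets shows that $\Nt(X\times Y)\le\max\{\Nt(X),\Nt(Y)\}$. Large powers can lower the Noetherian type: Malykhin \cite{Mal} proved that $\Nt(X^{w(X)})=\om$. Balogh et al.\ \cite[Questions 1 and 2]{OIF} asked whether a space with an OIF square must be OIF, and whether dense subspaces of regular OIF spaces are OIF.

Kojman, Milovich and Spadaro \cite{KMS} obtained positive results for compact spaces under additional hypotheses. These cover, for example, compacta of regular weight which are homogeneous or hereditarily normal, and all homogeneous compacta under GCH. They also constructed noncompact spaces with $\Nt(X\times Y)<\min\{\Nt(X),\Nt(Y)\}$. They asked:
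\begin{enumerate}
\item[(Q1)] whether $\Nt(X^2)=\Nt(X)$ for all spaces, or at least for compact ones;
\item[(Q2)] whether each base of a compact $X$ includes an $\Nt(X)^\op$-like base;
\item[(Q3)] whether $\Nt(X\times Y)<\min\{\Nt(X),\Nt(Y)\}$ can occur for compact $X,Y$;
\item[(Q4)] whether $\Nt(D)\le\Nt(X)$ whenever $D$ is dense in a regular space $X$.
\end{enumerate}
We know of no later solution to any of these. The next three theorems answer all four, and with them the two questions from \cite{OIF}. The first removes all the additional hypotheses in the compact case.

\begin{theorem}\label{positive}\
\begin{enumerate}
\item Every base of a locally compact space $X$ includes an $\Nt(X)^\op$-like base.
\item If $X$ is regular and locally Lindel\"of, then $\Nt(X^n)=\Nt(X)$ for $1\le n<\om$, and $\Nt(D)\le\Nt(X)$ for every dense $D\subseteq X$.
\end{enumerate}
\end{theorem}

For two different compact factors, the Noetherian type can drop by an arbitrarily large amount.

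\begin{theorem}\label{pair}
For each infinite cardinal $\lm$ there are zero-dimensional compact spaces $X_0,X_1$ with $\Nt(X_0)=\Nt(X_1)=\lm^+$ and $\Nt(X_0\times X_1)=\om$.
\end{theorem}

Without a covering hypothesis, both conclusions of Theorem~\ref{positive}(2) fail, again by an arbitrarily large amount.

\begin{theorem}\label{square}
For each infinite cardinal $\lm$ there are a zero-dimensional space $Y$ and a dense subspace $X\subseteq Y$ with
\[\Nt(X)=\lm^+,\qquad \Nt(X^2)=\om,\qquad \Nt(Y)=\om.\]
\end{theorem}

The remaining main result of \cite{KMS} is that $\Nt((2^{\aleph_\om})_\delta)\le\aleph_4$, where $X_\delta$ carries the topology generated by the $G_\delta$ subsets of $X$. Here our improvement is more modest and concerns only the range.

\begin{theorem}\label{box}
If $\lm$ is an uncountable cardinal below the least $\mu$ with $\mu=\aleph_\mu$, then $\Nt((2^\lm)_\delta)\le\aleph_4$.
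\end{theorem}

\section{Shrinkings of bases, squares and dense subspaces}

\subsection{Compact and Lindel\"of spaces}

In \cite{KMS}, sub-bases of a given base are extracted along a single elementary chain, which leads to hypotheses on the weight. We use instead an induction in which the part already dealt with is a finite union of completed families. This device is due to Davies \cite{Dav}; Milovich \cite{Mil} applied a version of it to dyadic compacta.

\begin{lemma}\label{shrink}
Let $\mc B$ be a base of a regular, locally Lindel\"of space $X$. There are open, possibly empty, sets $C^-\subseteq C$, for $C\in\mc B$, such that
\begin{equation}\tag{$*$}
\text{if $U$ is open and $x\in U$, then $x\in C^-$ for some $C\in\mc B$ with $C\subseteq U$,}
\end{equation}
and such that
\begin{enumerate}
\item[(a)] each $C^-$ is Lindel\"of.
\end{enumerate}
If $X$ is locally compact, then in place of \emph{(a)} we can have
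\begin{enumerate}
\item[(b)] each $\ov{C^-}$ is a compact subset of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each point has arbitrarily small open Lindel\"of neighborhoods: take cozero subsets of a closed Lindel\"of neighborhood which lie in its interior.

Put $C^-=C$ when $C$ is a singleton. This gives $(*)$ at isolated points. Let $\mc B'$ consist of the members of $\mc B$ with at least two points whose closure is Lindel\"of in case (a), and compact in case (b). It includes a local base at every nonisolated point.

A \emph{partial shrinking} is a map $C\mapsto C^-$, defined on a subfamily of $\mc B'$, whose values are open subsets of $C$ satisfying (a) or (b), according to the case. It \emph{serves $x$ in $U$} if $x$ is isolated or if $x\in C^-$ for some $C\subseteq U$ in its domain. It \emph{completes} a family $\mc D\subseteq\mc B'$ if, for all $V,U\in\mc D$ with $\ov V\subseteq U$, it serves every point of $\ov V$ in $U$. Both properties pass to extensions.

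\begin{claim}
Let $k<\om$. Suppose that a partial shrinking $s$ completes each of $\mc D_1,\dots,\mc D_k$ and that $\dom s\subseteq\mc E:=\mc D_1\cup\dots\cup\mc D_k$. For every $\mc C\subseteq\mc B'$ there are $\mc D\supseteq\mc C$ with $|\mc D|\le|\mc C|+\om$ and a partial shrinking $t\supseteq s$ which completes $\mc D$ and has $\dom t\subseteq\mc E\cup\mc D$.
\end{claim}

We prove this by induction on $|\mc C|$, for all $k$ simultaneously. First observe:
\begin{equation}\tag{$\dagger$}
\text{if $s$ does not serve $x\in U$ in $U$, then $\mc B'\setminus\mc E$ includes a local base at $x$.}
\end{equation}
Indeed, $x$ is not isolated. If $(\dagger)$ failed, then $\mc E$ would include a local base at $x$, and hence so would a single $\mc D_j$. We could then find $V',U'\in\mc D_j$ with $x\in V'\subseteq\ov{V'}\subseteq U'\subseteq U$, and $s$ would serve $x$ in $U$.

Suppose that $\mc C$ is countable and we are in case (a). Given $V,U\in\mc B'$ with $\ov V\subseteq U$, the points of $\ov V$ which $s$ does not serve in $U$ form a closed, hence Lindel\"of, set. By $(\dagger)$ it is covered by countably many open Lindel\"of sets $W$, each assigned to some $C\in\mc B'\setminus\mc E$ with $W\subseteq C\subseteq U$. Fix such a choice for each pair. Close $\mc C$ under adding the sets $C$ chosen for its pairs, obtaining a countable family $\mc D$. For $C\in\mc D\setminus\mc E$, let $C^-$ be the union of the countably many $W$ assigned to $C$ by pairs from $\mc D$. This defines $t$.

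Suppose that $\mc C$ is countable and we are in case (b). We extend $s$ in $\om$ finite steps. At each step we have a finite extension $s'$ of $s$ and a pair $\ov V\subseteq U$ to treat. The points of $\ov V$ which $s'$ does not serve in $U$ form a compact set $F$. A local base at a nonisolated point remains one after finitely many sets are removed. So $(\dagger)$ gives, for $x\in F$, a set $C_x\in\mc B'\setminus(\mc E\cup\dom s')$ and an open $W_x$ with
\[x\in W_x\subseteq\ov{W_x}\subseteq C_x\subseteq U.\]
Choose finitely many $W_x$ covering $F$. For each of the corresponding sets $C$, let $C^-$ be the union of the chosen $W_x$ with $C_x=C$. Let $\mc D$ consist of $\mc C$ and all the sets added to the domain during the construction. By bookkeeping we can arrange that every pair from $\mc D$ is treated.

Finally, let $\mc C=\{C_\xi:\xi<\nu\}$, where $\nu=|\mc C|>\om$. We build continuous increasing sequences $\langle s_\xi:\xi\le\nu\rangle$ and $\langle\mc F_\xi:\xi\le\nu\rangle$, starting from $s_0=s$ and $\mc F_0=\varnothing$, such that
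\[s_\xi\text{ completes }\mc F_\xi,\qquad \dom s_\xi\subseteq\mc E\cup\mc F_\xi,\qquad |\mc F_\xi|\le|\xi|+\om.\]
At a successor step, apply the induction hypothesis to $s_\xi$, the $k+1$ families $\mc D_1,\dots,\mc D_k,\mc F_\xi$, and the set $\mc F_\xi\cup\{C_\xi\}$. At a limit step, take unions; every pair from the union appears at an earlier stage. Then $t=s_\nu$ and $\mc D=\mc F_\nu$ prove the Claim.

Apply the Claim with $k=0$ and $\mc C=\mc B'$, and put $C^-=\varnothing$ wherever it is still undefined. If $x\in U$ is not isolated, there are $V,U'\in\mc B'$ with $x\in V\subseteq\ov V\subseteq U'\subseteq U$. Hence $(*)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
(1) Let $\tau=\Nt(X)$, let $\mc B$ be a $\tau^\op$-like base, and let $\mc A$ be any base. Apply Lemma~\ref{shrink}(b) to $\mc B$. For $C\in\mc B$, cover $\ov{C^-}$ by a finite family $\mc A_C\subseteq\mc A$ of subsets of $C$. By $(*)$, $\bigcup_C\mc A_C$ is a base. A nonempty open set lies in fewer than $\tau$ sets $C$, and so in fewer than $\tau$ members of this base.

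(2) We know that $\Nt(X^n)\le\Nt(X)$. For the converse, let $\mc B$ be a $\tau^\op$-like base of $X^n$. The sets $\{x:(x,\dots,x)\in B\}$, for $B\in\mc B$, form a base $\mc V$ of $X$. For $V\in\mc V$, choose $B(V)\in\mc B$ giving rise to $V$; the map $V\mapsto B(V)$ is injective.

Apply Lemma~\ref{shrink}(a) to $\mc V$. Each $V^-$ is regular and Lindel\"of, hence paracompact. So it has a point-finite cover $\mc W_V$ by open sets $W\subseteq V^-$ with $W^n\subseteq B(V)$. By $(*)$, $\bigcup_V\mc W_V$ is a base of $X$. If $O$ is nonempty and open and $O\subseteq W\in\mc W_V$, then $O^n\subseteq B(V)$. This leaves fewer than $\tau$ possibilities for $V$, and finitely many for $W$ once $V$ is given. Thus $\Nt(X)\le\tau$.

Now let $D$ be dense, and let $\mc B$ be a $\tau^\op$-like base of $X$. Apply Lemma~\ref{shrink}(a) to $\mc B$. Cover each $C^-$ by a point-finite family $\mc W_C$ of open sets $W\subseteq C^-$ with $\ov W\subseteq C$. The traces of all these sets form a base of $D$. If $O$ is nonempty and open in $X$ and $O\cap D\subseteq W\in\mc W_C$, then $O\subseteq\ov W\subseteq C$. Again there are fewer than $\tau$ possibilities for $C$, and finitely many for $W$ once $C$ is given.
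\end{proof}

\subsection{Two compact factors}

All upper bounds in our examples come from the following standard observation, which also underlies Malykhin's theorem.

\begin{lemma}\label{split}
Let $\ka,\tau$ be infinite and $w(X)\le\ka$. Suppose that $\langle\mc U_\alpha:\alpha<\ka\rangle$ are finite open covers of $X$, and that each nonempty open set is contained in a member of $\mc U_\alpha$ for fewer than $\tau$ many $\alpha$. Then $\Nt(X)\le\tau$.
\end{lemma}

\begin{proof}
If $\{B_\alpha:\alpha<\ka\}$ is a base, then $\{B_\alpha\cap U:\alpha<\ka,\ U\in\mc U_\alpha\}$ is a $\tau^\op$-like base.
\end{proof}

For the rest of this section fix an infinite cardinal $\lm$, and put $\ka=(2^\lm)^+$. Then $\ka^\lm=\ka$, and the $\Delta$-system lemma applies to $\ka$ sets of size at most $\lm$.

The product example in \cite{KMS} uses Todorcevic's directed sets of countable compact subsets of stationary sets \cite{Tod}. We use longer versions of these directed sets and pass to their spaces of ideals. The following substitute for a pair of disjoint stationary sets is needed.

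\begin{lemma}\label{fat}
There is $f:\ka\to2$ such that, for each $i<2$, every club in $\ka$ contains a continuous increasing sequence $\langle\delta_\xi:\xi\le\lm\rangle$ on which $f$ has constant value $i$.
\end{lemma}

\begin{proof}
By the Engelking--Kar\l owicz theorem \cite{EK}, there is a family $\mc F$ of $2^\lm$ functions from $\ka$ to $2$ such that every partial function from $\ka$ to $2$ of size at most $\lm$ extends to a member of $\mc F$. Suppose that each $f\in\mc F$ fails, as witnessed by a club $C_f$. The club $\bigcap_fC_f$ contains two disjoint closed sets of order type $\lm+1$. Some $f\in\mc F$ is $0$ on the first and $1$ on the second, contrary to the choice of $C_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pair}]
Fix $f$ as in Lemma~\ref{fat}. Let $J_i$ be the family of those $E\in[\ka]^{\le\lm}$ such that $f(\sup_n\alpha_n)=i$ for every strictly increasing $\om$-sequence $\langle\alpha_n\rangle$ in $E$. It has size $\ka$, contains the finite sets, and is closed under subsets and finite unions. Every member of $J_0\cap J_1$ is finite.

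Let $X_i$ be the set of nonempty families $H\subseteq J_i$ closed under subsets and finite unions. It is a closed subspace of the Cantor cube $2^{J_i}$, so it is compact, zero-dimensional and of weight at most $\ka$. For $E\in J_i$ put $N^i_E=\{H\in X_i:E\in H\}$, and write $N^i_\alpha$ for $N^i_{\{\alpha\}}$. The nonempty sets
\[O=N^i_E\setminus\bigcup_{k<m}N^i_{F_k}\]
form a base. For such a set $O$ we have $F_k\not\subseteq E$ for all $k$, and $\mc P(E)\in O$. Therefore:
\begin{itemize}
\item If $O\subseteq N^i_\alpha$, then $\alpha\in E$.
\item If $O\cap N^i_\alpha=\varnothing$, then $\mc P(E\cup\{\alpha\})\notin O$, so $F_k\setminus E=\{\alpha\}$ for some $k$. This happens for only finitely many $\alpha$.
\end{itemize}
Lemma~\ref{split}, applied to the covers $\{N^i_\alpha,X_i\setminus N^i_\alpha\}$, gives $\Nt(X_i)\le\lm^+$. In the product use the covers
\[\{N^0_\alpha\times N^1_\alpha,\quad (X_0\setminus N^0_\alpha)\times X_1,\quad X_0\times(X_1\setminus N^1_\alpha)\}.\]
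A product of two basic sets, with positive parts $E_0\in J_0$ and $E_1\in J_1$, lies in the first member only if $\alpha$ belongs to the finite set $E_0\cap E_1$. It lies in one of the other two for only finitely many $\alpha$. Hence $\Nt(X_0\times X_1)=\om$.

It remains to show that no base $\mc B$ of $X_i$ is $\lm^\op$-like. The sets $N^i_E$ form a local base at the point $J_i$. So for $\alpha<\ka$ we can choose $B_\alpha\in\mc B$ and $E_\alpha\in J_i$ with $N^i_{E_\alpha}\subseteq B_\alpha\subseteq N^i_\alpha$. Note that $\alpha\in E_\alpha$. Choose $S\in[\ka]^\ka$ such that $\langle E_\alpha:\alpha\in S\rangle$ is a $\Delta$-system with root $R$, and $S\cap R=\varnothing$. The sets $B_\alpha$, for $\alpha\in S$, are distinct: if $\alpha\ne\beta$ and $B_\alpha=B_\beta$, then $\beta\in E_\alpha\cap E_\beta=R$.

The sets $E_\alpha\setminus R$, for $\alpha\in S$, are nonempty and pairwise disjoint. So there is a club such that one of these sets lies strictly between any two of its points. Take $\langle\delta_\xi:\xi\le\lm\rangle$ in this club with $f(\delta_\xi)=i$ for all $\xi$. Choose $\alpha_\xi\in S$ with $E_{\alpha_\xi}\setminus R\subseteq(\delta_\xi,\delta_{\xi+1})$, and let $E=\bigcup_{\xi<\lm}E_{\alpha_\xi}$.

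An increasing $\om$-sequence in $E$ either has infinitely many terms in one $E_{\alpha_\xi}$ or converges to some $\delta_\eta$. In both cases $f$ takes the value $i$ at its supremum. Thus $E\in J_i$, and the nonempty open set $N^i_E$ is contained in all $\lm$ sets $B_{\alpha_\xi}$.
\end{proof}

\subsection{A space whose square has smaller Noetherian type}

We now prove Theorem~\ref{square}. The space $X$ will consist of a subset $Z$ of a cube together with many clopen sheets lying over $Z$. The sheets are thin enough that, for any base, one of them lies in $\lm$ of its members. They are also thick enough that the projections of any two of them meet in almost every block of coordinates. This second property is useful only in $X^2$.

Let $I=\ka\times\ka$, divided into the \emph{blocks} $I_\beta=\{\beta\}\times\ka$. Let $K=\{-1,0,1\}^I$, write $x_\beta=x\restriction I_\beta$, and put
\[Z=\{x\in K:\text{no $x_\beta$ is identically }0\}.\]
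A \emph{partial function} will mean a partial function from $I$ to $\{-1,0,1\}$. For a partial function $p$, let $[p]=\{x\in K:p\subseteq x\}$.

\begin{definition}
A \emph{pattern} is a pair $t=(\sigma,\langle r_{\xi\eta}:\xi,\eta<\lm\rangle)$ such that:
\begin{enumerate}
\item $\sigma$ is a partial function of size at most $\lm$, and for all but finitely many $\beta$ the restriction $\sigma\restriction I_\beta$ is finite and takes no nonzero value;
\item each $r_{\xi\eta}$ is a finite, possibly empty, partial function whose domain is disjoint from $\dom\sigma$;
\item for fixed $\xi$, the domains of the $r_{\xi\eta}$ are pairwise disjoint.
\end{enumerate}
For such $t$, let
\[P_t=\{y\in Z\cap[\sigma]:\forall\xi<\lm\ \exists\eta<\lm\ (r_{\xi\eta}\subseteq y)\}.\]
\end{definition}

\begin{lemma}\label{meet}
Let $t,t'$ be patterns with first terms $\sigma,\sigma'$. Let $p,p'$ be finite partial functions compatible with $\sigma,\sigma'$ respectively. For all but finitely many $\beta$, and for each $\epsilon\in\{-1,1\}$, there are $y\in P_t\cap[p]$ and $y'\in P_{t'}\cap[p']$ with $y'_\beta=\epsilon y_\beta$. In particular, $P_t$ is dense in $[\sigma]$.
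\end{lemma}

\begin{proof}
Let $\beta$ be such that $I_\beta$ misses $\dom p\cup\dom p'$, and $\sigma,\sigma'$ are both finite and zero on $I_\beta$. Put $d=I_\beta\cap(\dom\sigma\cup\dom\sigma')$, a finite set.

By recursion on $\xi<\lm$, select one function $r_{\xi\eta}$ from $t$ and one function $r'_{\xi\eta'}$ from $t'$. We require all the selected domains to be pairwise disjoint and to miss $d\cup\dom p\cup\dom p'$. This is possible because at each step fewer than $\lm$ coordinates must be avoided, and each of them excludes at most one candidate.

Let $y$ extend $\sigma$, $p$ and the functions selected from $t$. Let $y'$ extend $\sigma'$, $p'$ and the functions selected from $t'$. Make both zero on $d$. At each coordinate in $I_\beta\setminus d$, at most one of $y,y'$ has been specified so far. If one has, define the other so that $y'=\epsilon y$ there. If neither has, put $y=1$ and $y'=\epsilon$ there. Give all remaining coordinates the value $1$. At most $\lm<\ka$ coordinates were specified initially, so $y,y'\in Z$.
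\end{proof}

There are $\ka^\lm=\ka$ patterns. List them as $\langle t_a:a<\ka\rangle$, each one occurring $\ka$ times, and let $\sigma_a$ be the first term of $t_a$. Define
\[Y_a=\{a\}\times[\sigma_a]\times2^\ka,\qquad X_a=\{a\}\times P_{t_a}\times2^\ka,\]
with their product topologies, and form the disjoint unions
\[Y=Z\cup\bigcup_{a<\ka}Y_a,\qquad X=Z\cup\bigcup_{a<\ka}X_a.\]
We call the sets $Y_a$ \emph{sheets}. Let $\pi:Y\to K$ be the identity on $Z$ and the projection to the middle factor on each sheet. Topologize $Y$ by making each sheet a clopen subspace and taking as basic neighborhoods of $z\in Z$ the sets
\[\pi^{-1}[p]\setminus\bigcup_{a\in e}Y_a,\qquad p\subseteq z\text{ finite},\quad e\subseteq\ka\text{ finite}.\]
Then $\pi$ is continuous, and $Y$ is Hausdorff, zero-dimensional and of weight at most $\ka$. By Lemma~\ref{meet}, $X$ is dense in $Y$. Note that $\pi[X]\subseteq Z$.

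Call a set $\{a\}\times[\sigma_a\cup p]\times U$ a \emph{cell} if $p$ is finite and compatible with $\sigma_a$, and $U\subseteq2^\ka$ is a nonempty basic open set. Every nonempty open subset of $Y$ contains a cell. For neighborhoods of points of $Z$ this holds because $\sigma_a=\varnothing$ for infinitely many $a$.

\begin{lemma}\label{upper}
$\Nt(Y)=\om$, $\Nt(X^2)=\om$ and $\Nt(X)\le\lm^+$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{split} three times.

For $\beta<\ka$ and $j<2$, let $N^j_\beta$ be the set of points $(a,x,u)$ of the sheets such that $x_\beta\equiv0$ and $u(\beta)=j$. Its intersection with each sheet is closed. Each $z\in Z$ has a neighborhood missing it, since $z_\beta\not\equiv0$. So $N^0_\beta$ and $N^1_\beta$ are disjoint closed subsets of $Y$. A given cell meets both of them for all but finitely many $\beta$. The covers $\{Y\setminus N^0_\beta,Y\setminus N^1_\beta\}$ therefore show that $\Nt(Y)=\om$.

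For $\beta<\ka$ and $\epsilon=\pm1$, consider the open set
\[U^\epsilon_\beta=\{(x,x')\in X^2:\pi(x')_\beta\ne\epsilon\,\pi(x)_\beta\}.\]
Since $\pi[X]\subseteq Z$, we have $U^1_\beta\cup U^{-1}_\beta=X^2$. By Lemma~\ref{meet}, the trace on $X^2$ of a product of two cells is contained in $U^1_\beta$ or $U^{-1}_\beta$ for only finitely many $\beta$. So $\Nt(X^2)=\om$.

Finally, for $i\in I$, partition $X$ into three clopen sets according to the value of $\pi(x)(i)$. The trace on $X$ of a cell is dense in that cell. So it lies in one of the three pieces only if $i\in\dom(\sigma_a\cup p)$, and this set has size at most $\lm$.
\end{proof}

The next lemma completes the proof of Theorem~\ref{square}.

\begin{lemma}\label{lower}
No base of $X$ is $\lm^\op$-like.
\end{lemma}

\begin{proof}
Let $\mc B$ be a base of $X$. Say that $B\in\mc B$ \emph{absorbs} a finite partial function $q$ if $(X\cap\pi^{-1}[q])\setminus B$ is covered by finitely many sheets. This implies $Z\cap[q]\subseteq B$.

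A \emph{stem} is a finite partial function with no zero values. Say that $B$ is \emph{large over} a stem $s$ if, for every $D\in[I]^{<\ka}$, it absorbs some $q\supseteq s$ which is zero on $(D\cap\dom q)\setminus\dom s$. If $B$ is not large over $s$, fix a set $D(B,s)$ witnessing this. For finite $F\subseteq\ka$, let $\mc B_F$ be the family of those $B\in\mc B$ which are large over some stem with domain in $\bigcup_{\beta\in F}I_\beta$.

\begin{claim}
$|\mc B_F|\ge\ka$ for some finite $F$.
\end{claim}

Suppose not. By recursion on $\beta<\ka$, choose $i_\beta\in I_\beta$ outside all the sets $D(B,s)$ for which
\begin{itemize}
\item $B\in\mc B_F$ for some finite $F\subseteq\beta+1$, and
\item $s$ is a finite subset of $\{(i_\gamma,1):\gamma<\beta\}$ over which $B$ is not large.
\end{itemize}
There are fewer than $\ka$ such sets, so the regularity of $\ka$ makes the choice possible. Let $z\in Z$ be the characteristic function of $\{i_\beta:\beta<\ka\}$. Choose $B\in\mc B$ with
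\[z\in B\subseteq\{x\in X:\pi(x)(i_0)=1\}.\]
Then $B$ absorbs some finite subset of $z$, so it is large over the nonzero part of that subset. Let $s\subseteq z$ be a minimal stem over which $B$ is large.

Every $q$ absorbed by $B$ has $q(i_0)=1$, because $Z\cap[q]\subseteq B$. Taking $D=\{i_0\}$, we see that $s\ne\varnothing$. Write $s=s'\cup\{(i_\beta,1)\}$, where $\beta$ is the largest index of a block meeting $\dom s$. Then $B\in\mc B_F$ for some finite $F\subseteq\beta+1$, and $B$ is not large over $s'$. Hence $i_\beta\notin D:=D(B,s')$.

Since $B$ is large over $s$, it absorbs some $q\supseteq s$ which is zero on
\[(D\cap\dom q)\setminus\dom s=(D\cap\dom q)\setminus\dom s'.\]
This contradicts the choice of $D$, and proves the Claim.

Fix $F$ as in the Claim. Let $B\in\mc B_F$, as witnessed by $s$. Recursively choose functions $q_\eta\supseteq s$, for $\eta<\ka$, which are absorbed by $B$ and such that $q_\eta$ has no nonzero value on $\bigcup_{\zeta<\eta}\dom q_\zeta\setminus\dom s$. Pass to $\ka$ of them whose domains form a $\Delta$-system and which agree on its root. Let $p_B$ be their common restriction to the root. Every coordinate of the root belongs to the domain of the first of these functions, so inspecting the second shows that $p_B$ is zero outside $\dom s$. We have obtained:
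\begin{enumerate}
\item[(i)] $p_B$ is finite and has nonzero values only in the blocks $I_\beta$ with $\beta\in F$;
\item[(ii)] there is a $\ka$-sequence of finite partial functions $r$, with domains disjoint from one another and from $\dom p_B$, such that $B$ absorbs each $p_B\cup r$.
\end{enumerate}

Two more applications of the $\Delta$-system lemma give distinct sets $B_\xi\in\mc B_F$, for $\xi<\lm$, such that the functions $p_{B_\xi}$ are pairwise compatible and the finite sets
\[F\cup\{\beta:I_\beta\cap\dom p_{B_\xi}\ne\varnothing\}\]
form a $\Delta$-system. Let $F^*\supseteq F$ be its root, and put $\sigma=\bigcup_{\xi<\lm}p_{B_\xi}$. If $\beta\notin F^*$, then at most one $p_{B_\xi}$ is defined anywhere on $I_\beta$. So by (i), $\sigma\restriction I_\beta$ is finite and zero.

Since $|\sigma|\le\lm<\ka$, for each $\xi$ we can take $\lm$ terms $\langle r_{\xi\eta}:\eta<\lm\rangle$ of the sequence given by (ii) for $B_\xi$ whose domains miss $\dom\sigma$. Then $t=(\sigma,\langle r_{\xi\eta}\rangle)$ is a pattern.

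Each set $(X\cap\pi^{-1}[p_{B_\xi}\cup r_{\xi\eta}])\setminus B_\xi$ is covered by finitely many sheets, so $\lm$ sheets cover all these sets. Choose $a$ with $t_a=t$ such that $Y_a$ is not one of those sheets. Let $x\in X_a$ and $\xi<\lm$. By the definition of $P_t$, the point $\pi(x)$ extends $p_{B_\xi}\cup r_{\xi\eta}$ for some $\eta$, and so $x\in B_\xi$. Thus the nonempty open set $X_a$ is contained in $\lm$ distinct members of $\mc B$.
\end{proof}

\begin{question}
Does Theorem~\ref{positive}(2) hold for all paracompact spaces?
\end{question}

\section{On the Noetherian type of larger box products}

\subsection{Sparse families and background from PCF theory}

A family of countable sets is \emph{$(\aleph_4,\aleph_1)$-sparse} if no countable set includes $\aleph_4$ of its members. It is shown in \cite[Section 3]{KMS} that, for uncountable $\lm$, we have $\Nt((2^\lm)_\delta)\le\aleph_4$ exactly when $([\lm]^{\le\om},\subseteq)$ has a cofinal family of this kind. See \cite{Spa} for a further equivalent. We write $\cov(\lm,\aleph_0)$ for the cofinality of this partial order.

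Let $\mu$ be singular of countable cofinality. Then $\cov(\mu,\mu,\aleph_1,2)$ is the least size of a subfamily of $[\mu]^{<\mu}$ such that every countable subset of $\mu$ lies in one of its members. The cardinal $\pp(\mu)$ is the supremum of the cofinalities $\cf(\prod A/U)$, where $A$ is a countable cofinal set of regular cardinals below $\mu$ and $U$ is an ultrafilter on $A$ containing no bounded set. We quote two results of Shelah \cite[Chapters III and IX]{Sh}.
\begin{enumerate}
\item[(S1)] There are sets $c_\delta\subseteq\om_3$, for $\delta<\om_3$, each of order type $\om_1$, such that every club in $\om_3$ includes one of them.
\item[(S2)] If $\mu=\aleph_\alpha$ is singular of countable cofinality and $\alpha<\mu$, then
\[\pp(\mu)=\cov(\mu,\mu,\aleph_1,2)\quad\text{and}\quad\pp(\mu)<\aleph_{|\alpha|^{+4}}.\]
\end{enumerate}
For the present state of such comparisons between $\cov$ and $\pp$, see \cite{Eis}.

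\subsection{The upper bound}

Say that \emph{$\lm$ supports $\chi$} if there is a sequence $\langle y_\alpha:\alpha<\chi\rangle$ of countable subsets of $\lm$ such that each countable set includes $y_\alpha$ for at most $\aleph_3$ indices $\alpha$. The next lemma is Shelah's club guessing argument, which \cite{KMS} applies at $\aleph_\om$ (compare \cite[Section 2]{AM}). We include the proof in the form we need.

\begin{lemma}\label{scale}
Let $A$ be a countable set of regular cardinals above $\aleph_3$, and let $U$ be an ultrafilter on $A$. Then $\sup A$ supports $\chi=\cf(\prod A/U)$.
\end{lemma}

\begin{proof}
For each $\gamma<\chi$ of cofinality $\om_3$, fix a club $C_\gamma\subseteq\gamma$ of order type $\om_3$. Choose a $<_U$-increasing sequence $\langle f_\alpha:\alpha<\chi\rangle$ in $\prod A$ such that $\sup_{\alpha\in C_\gamma}f_\alpha<_Uf_\gamma$ for all these $\gamma$. Suprema of functions are taken pointwise. We show that the sets $\ran f_\alpha$ work. Suppose that $S\subseteq\chi$ has order type $\om_4$ and that $\bigcup_{\alpha\in S}\ran f_\alpha$ is countable.

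Build a continuous increasing sequence $\langle\alpha_\zeta:\zeta\le\om_3\rangle$ below $\sup S$ as follows. Given the terms up to $\alpha_\zeta$, put
\[g_{\delta,\zeta}=\sup\{f_{\alpha_\xi}:\xi\in c_\delta,\ \xi\le\zeta\}\qquad(\delta<\om_3).\]
Choose $\alpha_{\zeta+1}\in S$ so large that every $g_{\delta,\zeta}$ which is $<_U$ some $f_\alpha$ with $\alpha\in S$ is already $<_Uf_{\alpha_{\zeta+1}}$.

Let $\gamma=\alpha_{\om_3}<\sup S$. By (S1), there is $\delta$ with $\alpha_\xi\in C_\gamma$ for all $\xi\in c_\delta$. Then $g_{\delta,\zeta}<_Uf_\gamma$ for every $\zeta<\om_3$, and hence $g_{\delta,\zeta}<_Uf_{\alpha_{\zeta+1}}$. For $\zeta\in c_\delta$, let $\zeta'$ be the next element of $c_\delta$, and choose $\nu\in A$ with
\[g_{\delta,\zeta}(\nu)<f_{\alpha_{\zeta+1}}(\nu)\le f_{\alpha_{\zeta'}}(\nu).\]
The same $\nu$ is chosen for uncountably many $\zeta$. If $\zeta<\eta$ are two of them, then
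\[f_{\alpha_{\zeta+1}}(\nu)\le f_{\alpha_{\zeta'}}(\nu)\le g_{\delta,\eta}(\nu)<f_{\alpha_{\eta+1}}(\nu).\]
So the functions indexed by $S$ take uncountably many values, a contradiction.
\end{proof}

\begin{theorem}\label{general}
Let $\lm$ be uncountable. Suppose that, for every singular $\mu\le\lm$ of countable cofinality, $\pp(\mu)$ equals $\cov(\mu,\mu,\aleph_1,2)$ and is not weakly inaccessible. Then $[\lm]^{\le\om}$ has an $(\aleph_4,\aleph_1)$-sparse cofinal subfamily.
\end{theorem}

\begin{proof}
Let $\chi$ be the least cardinal which $\lm$ does not support. Singletons show that $\chi>\lm$.

Moreover, $\chi$ is regular. Otherwise, write $\chi=\sup_{i<\cf\chi}\chi_i$ with each $\chi_i<\chi$. Let $\langle x_i:i<\cf\chi\rangle$ and $\langle y^i_\alpha:\alpha<\chi_i\rangle$ witness that $\lm$ supports $\cf\chi$ and $\chi_i$. Then the sets $x_i\cup y^i_\alpha$ witness that it supports $\chi$.

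Suppose that $\chi\le\cov(\lm,\aleph_0)$, and let $\mu\le\lm$ be least with $\chi\le\cov(\mu,\aleph_0)$. Clearly $\mu$ is uncountable. By the minimality of $\mu$ and the regularity of $\chi$, no family of fewer than $\chi$ sets from $[\mu]^{<\mu}$ covers all countable subsets of $\mu$. Applied to the initial segments of $\mu$, this gives $\cf\mu=\om$. It also gives
\[\pp(\mu)=\cov(\mu,\mu,\aleph_1,2)\ge\chi.\]
On the other hand, by Lemma~\ref{scale}, each cofinality in the definition of $\pp(\mu)$ is supported by $\lm$ and so is less than $\chi$. Thus $\pp(\mu)=\chi$ is a regular limit cardinal, contrary to the hypothesis.

Hence $\lm$ supports $\theta=\cov(\lm,\aleph_0)$, say by $\langle y_\alpha:\alpha<\theta\rangle$. If $\{z_\alpha:\alpha<\theta\}$ is cofinal in $[\lm]^{\le\om}$, then $\{y_\alpha\cup z_\alpha:\alpha<\theta\}$ is cofinal and sparse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{box}]
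Let $\mu=\aleph_\alpha\le\lm$ be singular of countable cofinality. Then $\alpha<\mu$, so (S2) applies. A weakly inaccessible cardinal below $\aleph_{|\alpha|^{+4}}$ is a fixed point of the aleph function, and is therefore below $|\alpha|^{+4}<\mu$. So $\pp(\mu)$ is not weakly inaccessible, and Theorem~\ref{general} applies.
\end{proof}

We have not determined the optimal constant. The best consistent lower bound we know is still Soukup's $\Nt((2^{\aleph_\om})_\delta)\ge\aleph_2$, obtained from Chang's Conjecture for $\aleph_\om$ \cite{Sou}. The question from \cite{KMS} whether this Noetherian type can exceed $\aleph_2$ is not settled here, and neither is the following.

\begin{question}
Does ZFC prove that $\Nt((2^\lm)_\delta)\le\aleph_4$ for every cardinal $\lm$?
\end{question}

\end{document}
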